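\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\title[Building covers along paths of metrics]{Building covers along paths of hyperbolic metrics and applications to lifting simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus at least two, and let $H<\pi_1(S)$ be generated by $r$ loops whose point-pushing maps have total word length $n$ in the mapping class group of the punctured surface. We show that $H$ is the fundamental group of an embedded subsurface in a cover of degree at most $C\cdot r\cdot n$. Since point-pushing is exponentially distorted, this improves the known effective forms of Scott's theorem by as much as an exponential. It follows that in every hyperbolic $3$-manifold homotopy equivalent to $S$ with injectivity radius at least $\epsilon$, a closed geodesic of length $L$ lifts to a simple curve in a cover of $S$ of degree at most $C_\epsilon\cdot L$. This is sharp. We prove corresponding bounds for subgroup separability, and for Marshall Hall's theorem in free groups.
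\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least two, and let $\Pi=\pi_1(S)$. By a theorem of Scott \cite{Scott}, each finitely generated subgroup $H<\Pi$ becomes \emph{geometric} in some finite cover of $S$: it is the fundamental group of an embedded $\pi_1$-injective subsurface, or equivalently of an embedded $\pi_1$-injective graph. Write $\deg(H)$ for the least degree of such a cover. When $H$ is generated by a closed curve $\gamma$, this is the least degree $\deg(\gamma)$ of a cover to which $\gamma$ lifts simply.

Effective versions of Scott's theorem measure $\gamma$ or $H$ in one fixed metric \cite{Patel,HP}. Aougab, Gaster, Patel and Sapir \cite{AGPS} choose that metric to suit the curve. The purpose of this paper is to show that the metric may be changed \emph{while the curve is being traversed}, at a cost proportional to the distance that the metric moves. This can shorten a curve exponentially.

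Paths of metrics on $S$ occur naturally in hyperbolic $3$-manifolds. For a complete orientable hyperbolic $3$-manifold $M$ with a homotopy equivalence $S\to M$, set
\[
f_M(L)=\max\{\deg(\gamma):\ell_M(\gamma)\le L\}~.
\]
For Fuchsian $M$ this is the function of Gupta--Kapovich \cite{GK}, which grows linearly by work of Patel \cite{Patel} and Gaster \cite{Gaster}. In general a curve of length $L$ in $M$ can have length exponential in $L$ on $S$. Our main result, Theorem \ref{thm:main}, shows that this distortion has no effect on the growth of degrees:

\begin{cor}[Linear growth of $f_M$]\label{cor:kleinian}
If $M$ has injectivity radius at least $\epsilon>0$, then $f_M(L)=\Theta(L)$ as $L\to\infty$, with constants that depend only on $S$ and $\epsilon$.
\end{cor}

Aougab--Patel--Taylor \cite{APT} used the geometry of such manifolds to bound degrees of covers from below. Theorem \ref{thm:main} supplies a matching upper bound:

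\begin{cor}[Subgroups generated by two simple loops]\label{cor:pair}
Let $a\in\Pi$ be an essential simple loop, and let $\phi\in\Aut(\Pi)$ represent a pseudo-Anosov class. Then $\deg\langle a,\phi^n(a)\rangle=\Theta(n)$.
\end{cor}

Finally, an automorphism of word length $n$ may take a generator to a word of exponential length. The usual proof that it acts nontrivially on permutation representations \cite{Baumslag} therefore uses exponentially many points. Linearly many suffice:

\begin{cor}[Detecting automorphisms]\label{cor:aut}
If $\phi\in\Aut(\Pi)$ is nontrivial and has word length $n$, there is a homomorphism $\psi:\Pi\to\Sym(d)$ with $d=O(n)$ and $\psi\circ\phi\ne\psi$. The same holds for nonabelian free groups of finite rank.
\end{cor}

\subsection{Point-pushing and degrees of subgroups}
The group $\Aut(\Pi)$ is the extended mapping class group of $S$ with a marked point, and the inner automorphism $\ad_h$ pushes that point around the loop $h$. Fix a finite symmetric generating set of $\Aut(\Pi)$, and let $\|h\|$ be the word length of $\ad_h$. Unless otherwise indicated, constants depend only on $S$ and this generating set. The quantity $\|h\|$ is at most a constant times the length of $h$ in $\Pi$, and it can be exponentially smaller \cite{BFP}.

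\begin{theorem}\label{thm:main}
There is a constant $C_1$ so that every nontrivial subgroup $H=\langle h_1,\dots,h_r\rangle$ of $\Pi$ satisfies
\[
\deg(H)\le C_1\cdot r\cdot\sum_i\|h_i\|~.
\]
In particular, $\deg(\gamma)\le C_1\cdot\|\gamma\|$ for every essential closed curve $\gamma$.
\end{theorem}

This contains Patel's linear bound in terms of length. The bounds of \cite{AGPS} and of Arenas--Neumann-Coto \cite{ANC} are linear in self-intersection number, and the following example shows that Theorem \ref{thm:main} can be exponentially stronger than all of these.

\begin{rem}\label{rem:example}
Cut $S$ into $S_1$ and $S_2$ along an essential separating curve through the base point. Let $a\subset S_1$ and $t\subset S_2$ be nonseparating simple loops, and let $\phi$ be pseudo-Anosov on $S_1$ and the identity on $S_2$. The curve $\gamma_n=a\,t\,\phi^n(a)\,t$ crosses $S_1$ in two arcs, homotopic to $a$ and $\phi^n(a)$. Its self-intersection number therefore grows exponentially, and so does the least length, in a fixed metric, of a curve in its mapping class group orbit. On the other hand $\|\gamma_n\|=O(n)$, so $\deg(\gamma_n)=O(n)$.
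\end{rem}

We outline the proof. Writing the maps $\ad_{h_i}$ as words gives a path of marked metrics. As the metric moves, we sweep the convex core of $H$ with a front of $O(r)$ disjoint geodesics, each of which covers a closed curve that is currently short. The layer swept in one step has size $O(r)$ in the current metric, although it may be exponentially long in the original one. Each layer embeds in a cover of degree $O(r)$. We then cut these covers open and splice them, so that their degrees \emph{add}.

Several of the tools are borrowed. A single layer is embedded by Scott's reflection argument, in the quantitative form due to Patel. Cutting surfaces along curves and regluing them crosswise is a standard operation; compare Cooper--Long--Reid \cite{CLR}. The front keeps pace with the metric because nearest-point projections almost commute with quasi-isometries, which is the observation behind Mitra's ladders \cite{Mitra}.

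\begin{proof}[Proof of Corollary \ref{cor:pair}]
The upper bound is Theorem \ref{thm:main}, since $\ad_{\phi^n(a)}=\phi^n\ad_a\phi^{-n}$. Suppose that the subgroup is geometric in a cover of degree $d$. It has infinite index, so its subsurface has an essential boundary curve. This curve misses a lift of $a$ and a lift of $\phi^n(a)$, so the preimages of these two curves are a bounded distance apart in the curve graph of the cover. By \cite{APT}, passing to a cover of degree $d$ of the closed surface $S$ shrinks curve graph distance by a factor $O(d)$ at most. By \cite{MM}, the distance between $a$ and $\phi^n(a)$ grows linearly in $n$.
\end{proof}

\subsection{Bounds on $f_M$ for hyperbolic $3$-manifolds}
To compare $\|\cdot\|$ with length in $M$ we quote two standard facts.
\begin{itemize}
\item (Filling; \cite[\S9.5]{Thurston}, \cite{Canary}, see also \cite[\S4.2]{Mj}.) If $M$ has injectivity radius at least $\epsilon$, then every point of its convex core is within distance $K_0(S,\epsilon)$ of the image of a $1$-Lipschitz homotopy equivalence from a closed hyperbolic surface.
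\item (Strong convergence; \cite[Thm.~9.2]{Thurston}, \cite[\S6]{Ohshika}.) If discrete faithful representations $\Pi\to\mathrm{PSL}_2(\mathbb C)$ without parabolics converge algebraically to a representation without parabolics, then their images converge geometrically to the image of the limit.
\end{itemize}

\begin{theorem}\label{thm:kleinian}
There is a constant $C_2=C_2(S,\epsilon)$ with the following property. If $M$ has injectivity radius at least $\epsilon$, and $H$ is generated by $r\geq 1$ essential loops of total length $L$ based at a point of $M$, then $\deg(H)\le C_2\cdot r\cdot L$.
\end{theorem}

\begin{proof}
Write $M=\HH^3/\rho(\Pi)$, and fix generators $a_j$ of $\Pi$. Call $f\in\Aut(\Pi)$ a \emph{$K$-frame} at $y\in\HH^3$ if every $\rho(f(a_j))$ moves $y$ by at most $K$. The surfaces provided by filling have injectivity radius at least $\epsilon$. By Mumford's compactness theorem there is thus $K=K(S,\epsilon)$ so that every point over the convex core has a $K$-frame.

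We claim that if $f$ and $f'$ are $(K+2)$-frames at one point, then $f^{-1}f'$ belongs to a finite set depending only on $S$ and $\epsilon$. Otherwise, after conjugating and remarking, there are representations $\rho_i$ as above and distinct automorphisms $f_i$ so that the identity and $f_i$ are both $(K+2)$-frames for $\rho_i$ at a fixed point. A subsequence of the $\rho_i$ converges algebraically to some $\rho_\infty$. All translation lengths are at least $2\epsilon$, so $\rho_\infty$ has no parabolics and the convergence is geometric. Along a further subsequence, $\rho_i(f_i(a_j))\to\rho_\infty(w_j)$ for some $w_j\in\Pi$. Then $\rho_i(w_j^{-1}f_i(a_j))\to1$, which forces $f_i(a_j)=w_j$ for large $i$. This contradicts the distinctness of the $f_i$.

Projection to the convex core does not increase length, so we may suppose that the base point lies in it. Let $y$ be a lift, and let $f$ be a $K$-frame at $y$. If the generator $h$ has length $L_h\ge2\epsilon$, divide $[y,\rho(h)y]$ into $\lceil L_h\rceil$ segments of length at most one. Choose $K$-frames at the division points, starting with $f$ and ending with $\ad_hf$. By the claim, $f^{-1}\ad_hf=\ad_{f^{-1}(h)}$ has word length at most a constant times $L_h$. Since $\deg(H)=\deg(f^{-1}(H))$, Theorem \ref{thm:main} finishes the proof.
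\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kleinian}]
The upper bound is the case $r=1$ of Theorem \ref{thm:kleinian}. Gaster \cite{Gaster} finds $a,b\in\Pi$ with $\deg(ab^n)\ge n+1$ for all $n$. If $f$ is a $K$-frame, then $f(ab^n)$ has the same degree and has length $O(Kn)$ in $M$.
\end{proof}

\subsection{Bounds on separability for surface groups and free groups}
The algebraic forms of the theorems of Scott and of M.~Hall \cite{Hall} admit the same improvement.

\begin{theorem}\label{thm:separate}
Let $H=\langle h_1,\dots,h_r\rangle<\Pi$ and $g\in\Pi\setminus H$, and set $n=\|g\|+\sum_i\|h_i\|$. Some subgroup of index at most $C_3\cdot(r+1)\cdot n$ contains $H$ but not $g$.
\end{theorem}

For a free group $F$ of rank $q\ge2$, define $\|h\|$ using the elementary Nielsen generators of $\Aut(F)$.

\begin{theorem}\label{thm:free}
Let $H=\langle h_1,\dots,h_r\rangle<F$ and $g\in F\setminus H$, and set $n=\|g\|+\sum_i\|h_i\|$. Then $H$ is a free factor of a subgroup that does not contain $g$ and has index at most $(2q+1)\big(1+(8r+4)n\big)$.
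\end{theorem}

If $\Pi$ or $F$ is normal in a finitely generated group, then $\|\cdot\|$ is at most a constant times word length in that group. These bounds therefore hold in the ambient metric of any such extension, for instance a fibered $3$-manifold group or a free-by-cyclic group.

\begin{proof}[Proof of Corollary \ref{cor:aut}]
Choose a generator $a$ with $g=a^{-1}\phi(a)\ne1$. Then $\|g\|\le2n+2\|a\|$. Apply Theorem \ref{thm:separate} or \ref{thm:free} with $H$ trivial, and let $\psi$ be the action on cosets.
\end{proof}

Section \ref{sec:free} contains the proof of Theorem \ref{thm:free}, which displays the sweep in its simplest form. Section \ref{sec:models} explains how to splice covers of $S$, and Section \ref{sec:ineq} estimates their degrees. Theorems \ref{thm:main} and \ref{thm:separate} are proved in Section \ref{sec:main}, which ends with some questions.

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

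\begin{proof}[Proof of Theorem \ref{thm:free}]
By going out and back along words for the inner automorphisms, we find bases $B_0,\dots,B_m$ of $F$ with $m\le2n$ that have two properties. Each letter of $B_s$ has length at most two in $B_{s\pm1}$, and $uB_0u^{-1}$ occurs in the list for each $u\in\{h_1,\dots,h_r,g\}$.

For a subgroup $K<F$, let $Y_s(K)$ be its Schreier graph with respect to $B_s$, with vertex set $K\backslash F$. Suppose that $V$ is a finite set of vertices that contains the base vertex and spans a connected subgraph. The fundamental group $K_V$ of this subgraph is a free factor of $K$. Let $\widetilde V\subset F$ be the vertex set of the component through $1$ of its preimage in the Cayley tree. We maintain a pair $(K,V)$ so that
\begin{equation}\label{eq:invariant}
H\text{ is a free factor of }K,\qquad g\notin K,\qquad \rk K-\rk K_V\le r~.
\end{equation}
We start with $K=H$ and with $V$ the ball of radius one in $Y_0(H)$, and we alternate two operations. Neither of them decreases $\widetilde V$.

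\emph{Closing edges.} Call an edge leaving $V$ \emph{idle} if it is the only edge from $V$ to a complementary component that is a tree and does not contain the vertex $Kg^{-1}$. A complementary component with first Betti number $\beta$, joined to $V$ by $e$ edges, contributes $\beta+e-1$ to $\rk K-\rk K_V$. If this contribution is positive, it is at least $e/2$. Hence at most $2r+1$ of the edges leaving $V$ are not idle.

Suppose that some letter $b$ labels both an outgoing and an incoming idle edge. Delete these edges and their trees, and join their endpoints in $V$ by a new $b$-edge. The result is the Schreier graph of a subgroup $K*\mathbb Z$. The new edge lies in the subgraph spanned by $V$, and the reduced path reading $g^{-1}$ is undisturbed, so \eqref{eq:invariant} persists. Repeat this for as long as possible. Since $V$ is finite, each letter labels as many outgoing as incoming edges. Thus at most $4r+2$ edges leave $V$ when we stop.

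\emph{Changing basis.} Replace $V$ by its $1$-neighborhood $V'$ in $Y_{s+1}(K)$. Each new vertex is within $B_s$-distance one of the outer end of a $B_s$-edge leaving $V$, so
\[
|V'|\le|V|+(2q+1)(4r+2)~.
\]
A $B_s$-edge between vertices of $V$ is a $B_{s+1}$-path of length at most two, and so it lies in $V'$. It follows that $V'$ is connected, that $\widetilde{V'}\supset\widetilde V$, and that $K_{V'}\supset K_V$. As $K_V$ is a free factor of $K$, it is a free factor of $K_{V'}$, and \eqref{eq:invariant} persists.

Consider a time at which $B_s=uB_0u^{-1}$. Right multiplication by $u$ carries the Cayley tree of $B_s$ to that of $B_0$. Hence $\widetilde Vu$ spans a subtree of the latter, containing $u$ and $bu$ for every $b\in B_0$. If $u$ does not begin with $b^{\pm1}$, the geodesic from $u$ to $bu$ passes through $1$. Therefore $u^{-1}\in\widetilde V$.

At the end of the process, $\widetilde V$ contains every $h_i^{-1}$. So $H$ is contained in $K_V$, and it is a free factor of $K_V$. The path reading $g^{-1}$ stays in $V$ and is not closed. Complete the subgraph spanned by $V$ to a cover of the rose without adding vertices, as in \cite{Stallings}. The corresponding subgroup has index $|V|$, has $K_V$ as a free factor, and does not contain $g$. Finally, $|V|\le(2q+1)(1+m(4r+2))$.
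\end{proof}

\section{Combinatorial models for subgroups}\label{sec:models}

Following Scott, we realize $\Pi$ as a finite index subgroup of the group $\Gamma$ generated by reflections in a regular right-angled pentagon of the hyperbolic plane $\HH$. This metric stays fixed, and we change metrics by applying automorphisms to $H$.

Each $\phi\in\Aut(\Pi)$ is induced by a bi-Lipschitz homeomorphism $\hat\phi$ of $\HH$ with $\hat\phi\circ h=\phi(h)\circ\hat\phi$. Its boundary values depend only on $\phi$. In this way $\Aut(\Pi)$ acts on geodesic lines, and on sets bounded by disjoint lines, preserving disjointness and inclusion. The automorphism $\ad_h$ acts as $h$. An \emph{axis} is a line $\ell$ with nontrivial stabilizer in $\Pi$, and $c_\ell$ denotes a generator of that stabilizer.

Until the proof of Theorem \ref{thm:main}, $H$ is a nontrivial subgroup of infinite index with $r$ generators. It is free, of rank at most $r$. Let $\Lambda$ be its limit set and $X=X(H)$ the convex hull of $\Lambda$. The core $X/H$ is compact, with area $2\pi(\rk H-1)$. If $H$ is cyclic then $X$ is a line, and $\partial X=X$.

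\subsection{Cutting the core along axes}
A \emph{dissection} is a possibly empty family of pairwise disjoint axes on which $H$ acts freely with finitely many orbits. Its \emph{regions} are the closures of its complementary components. For a region $P$, let $H_P$ be its stabilizer in $H$, and let $b(P)$ be the number of $H_P$-orbits of lines in $\partial P$.

An axis $\ell$ is a \emph{$B$-cut} if
\begin{itemize}
\item $c_\ell$ has translation length at most $B$,
\item $\Lambda$ has points strictly on each side of $\ell$, and
\item the nearest-point projection of $X$ to $\ell$ has diameter at most $B$.
\end{itemize}
In that case $\ell\cap X$ is nonempty and has diameter at most $B$, and $\ell$ has trivial stabilizer in $H$. A \emph{$(B,R)$-system} is an $H$-invariant family of $B$-cuts for which the sets $\ell\cap X$ are pairwise at distance at least $R$. Since the core is compact, it has finitely many orbits.

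\begin{lem}\label{lem:sectors}
For each $B$ there are $R$ and an integer $N$ with the following property. For each line $\ell$ of a $(B,R)$-system, choose $m_\ell\in\ell\cap X$. Let $D_\ell^\pm$ be the two closed half-planes perpendicular to $\ell$ that are equidistant from $m_\ell$ and are paired by $c_\ell^N$. Then these half-planes miss $X$, and the sets $\ell\cup D_\ell^+\cup D_\ell^-$ are pairwise disjoint. In particular, the system is a dissection.
\end{lem}

\begin{proof}
Define $\theta\in(0,\pi/6)$ by $\cos3\theta=\tanh B/\tanh2B$. The half-planes $D_\ell^\pm$ are at distance at least $N\sys(S)/2$ from $m_\ell$. For large $N$ they miss $X$, and as seen from $m_\ell$ they lie within angle $\theta$ of $\ell$.

Let $\ell'$ be another line of the system, and suppose that $R\ge2B$. The point $m_{\ell'}$ is at least $2B$ from $m_\ell$, and its projection to $\ell$ is at most $B$ from $m_\ell$. So $[m_\ell,m_{\ell'}]$ makes an angle of at least $3\theta$ with $\ell$. For large $R$, the half-plane beyond the perpendicular bisector of this segment is seen from $m_\ell$ within angle $\theta$ of the segment. It therefore misses $\ell\cup D_\ell^+\cup D_\ell^-$. By symmetry, the bisector separates the two sets.
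\end{proof}

\begin{lem}\label{lem:count}
Suppose that a dissection consists of $B$-cuts. Then $b(P)\le2r$ for each region $P$, and $\sum\rk H_P\le r$, where the sum runs over the orbits of regions.
\end{lem}

\begin{proof}
The group $H$ acts on the dual tree with trivial edge stabilizers. This gives the second claim, along with the identity
\[
\sum\Big(\rk H_P-1+\frac{b(P)}2\Big)=\rk H-1~.
\]
The first claim follows if no term is negative. A negative term would come from a region that is a half-plane with trivial stabilizer. Its open ideal arc meets $\Lambda$, and so it contains the attracting point of some $h\in H$. Then the interiors of $P$ and $hP$ meet, which is a contradiction.
\end{proof}

\subsection{Definition of models and splicing}
Fix an integer $N\geq 1$, and let $P$ be a region of a dissection. A \emph{model} for $P$ consists of a finite index subgroup $G<\Pi$ containing $H_P$ and an $H_P$-invariant, cocompact tree $T\subset P$, subject to two conditions:
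\begin{enumerate}
\item Each line $\ell\subset\partial P$ has stabilizer $\langle c_\ell^N\rangle$ in $G$, and these lines project to $b(P)$ distinct, disjoint, simple closed geodesics in $\HH/G$.
\item The tree $T$ meets each line of $\partial P$ in a single leaf. The graph $T/H_P$ embeds in $\HH/G$, where it meets these closed geodesics only at those leaves.
\end{enumerate}
The \emph{degree} of the model is $[\Pi:G]$. The next lemma lets us construct each model in a metric of its own.

\begin{lem}\label{lem:invariance}
If $P$ has a model of degree $d$ and $\phi\in\Aut(\Pi)$, then the region $\phi P$ for $\phi(H)$ has a model of degree $d$.
\end{lem}

\begin{proof}
The map $\hat\phi$ descends to a homeomorphism $\HH/G\to\HH/\phi(G)$. After an isotopy, it takes the disjoint simple closed geodesics in (1) to geodesics. The corresponding lift has the same boundary values as $\hat\phi$, so it takes $P$ onto $\phi P$. Use the image of $T$.
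\end{proof}

\begin{lem}\label{lem:splice}
Let $P_1,\dots,P_k$ represent the orbits of regions of a dissection. If they have models of degrees $d_1,\dots,d_k$, then $\deg(H)\le d_1+\dots+d_k$.
\end{lem}

\begin{proof}
Let $(G_i,T_i)$ be the models, and set $S_i=\HH/G_i$. Choose a point $y_\ell$ on each line $\ell$ of the dissection, equivariantly under $H$. An isotopy of $S_i$ supported in collars can rotate each closed geodesic in (1) by any prescribed real amount. Lifting such an isotopy, we arrange that the leaf of $T_i$ on each $\ell\subset\partial P_i$ is $y_\ell$. The $H$-translates of the $T_i$ now fit together into an $H$-invariant tree $T\subset\HH$.

The two sides of a line $\ell$ are not equivalent under $H$. The orbit of $\ell$ therefore gives two distinct closed geodesics in $\bigsqcup S_i$, one for each side. Both have collars identified, over $S$, with a collar of $\ell/\langle c_\ell^N\rangle$. Cut along both geodesics, and glue the left side of each to the right side of the other. Doing this for every orbit of lines produces a possibly disconnected cover of $S$ of degree $\sum d_i$.

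In this cover the graphs $T_i/H_{P_i}$ are joined at their leaves just as they are in $T/H$, and they are otherwise disjoint. So the projection $T/H\to S$ lifts to an embedding, and $H$ is geometric in the component that contains its image.
\end{proof}

\section{Inequalities relating degree, perimeter and rank}\label{sec:ineq}

The first estimate is due in substance to Scott and Patel \cite{Scott,Patel}. We include the argument in the form that we need.

\begin{lem}\label{lem:scott}
Let $K<\Pi$ be a nontrivial finitely generated free subgroup whose core has boundary length $p$, counted twice if $K$ is cyclic. Then the core embeds in $\HH/G$ for a subgroup $K<G<\Pi$ of index $O(p+\rk K)$.
\end{lem}

\begin{proof}
A geodesic ray crosses infinitely many lines of the pentagonal tiling, and these lines converge to its endpoint. By cocompactness there is thus a constant $D$ so that each ray is crossed, within distance $D$ of its origin, by a line of the tiling that misses the half-plane behind the origin.

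Let $Z$ be the intersection of the half-planes of the tiling that contain the $1$-neighborhood of $X(K)$. Then $Z$ lies in the $(D+1)$-neighborhood of $X(K)$, so the area of $Z/K$ is at most $2\pi\rk K+p\sinh(D+1)$. The set $Z$ is a convex right-angled polygon. It is a fundamental domain for the group $\Gamma_0$ generated by reflections in its sides, and $K$ normalizes $\Gamma_0$. Hence the interior of $Z/K$ embeds in $\HH/\Gamma_0K$, and $[\Gamma:\Gamma_0K]$ is the number of pentagons in $Z/K$. Take $G=\Pi\cap\Gamma_0K$.
\end{proof}

For a region $P$, let $\per(P)$ be the length of $(P\cap\partial X)/H_P$.

\begin{lem}\label{lem:model}
Given $B$, let $R$ and $N$ be as in Lemma \ref{lem:sectors}. Every region $P$ of a $(B,R)$-system has a model of degree $O\big(\per(P)+b(P)+\rk H_P\big)$, where the constant also depends on $B$.
\end{lem}

\begin{proof}
Choose the points $m_\ell$ equivariantly. Let $K_0$ be generated by the elements $c_\ell^N$ with $\ell\subset\partial P$. By Lemma \ref{lem:sectors} and ping-pong, $K_0$ is free on these generators, and it identifies points outside the interiors of the $D_\ell^\pm$ only through the side pairings. The group $H_P$ permutes the half-planes freely. Hence $K=K_0H_P$ is the free product of $H_P$ and $b(P)$ infinite cyclic groups.

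Let $W$ be the image of $(P\cap X)\cup\partial P$ in $\HH/K$. By the previous paragraph, $W$ is an embedded copy of $(P\cap X)/H_P$ together with $b(P)$ disjoint simple closed geodesics $\ell/\langle c_\ell^N\rangle$, attached along the sets $\ell\cap X$. Its inclusion is a homotopy equivalence. The boundary of a thin regular neighborhood of $W$ is therefore homotopic to the boundary of the core of $K$, and so the latter has length at most $2\per(P)+2NB\cdot b(P)$.

Moreover, $W$ lies in the core of $K$. Indeed, the extreme points of the convex set $P\cap X$ lie on the axes in $\partial P$, and its ideal points are limit points of $H_P$. Thus $W$ embeds in the cover $\HH/G$ given by Lemma \ref{lem:scott}. For $T$, take the preimage of a spine of $(P\cap X)/H_P$ with one leaf on each of the $b(P)$ cuts.
\end{proof}

We also need to know that cuts are available along most of the core.

\begin{lem}\label{lem:slim}
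There is a constant $B_0$ with the following property. Given $R_0$, call $x\in\partial X$ \emph{slim} if there is a $B_0$-cut $\ell$ so that $\ell\cap X$ lies in the $B_0$-ball about $x$ and the orbit of $\ell$ is a $(B_0,R_0)$-system. Then the points that are not slim have total length $O(r)$ in $\partial X/H$, where the constant also depends on $R_0$.
\end{lem}

\begin{proof}
Given a unit tangent vector, choose an axis $\ell$ crossing its geodesic. For all nearby vectors, small visual arcs about the two endpoints of the geodesic lie on opposite sides of $\ell$ and project to a bounded part of $\ell$. By cocompactness there are constants $B_0$ and $\eta>0$ so that:
\begin{itemize}
\item[$(*)$] Suppose that $x$ lies on a geodesic with endpoints in $\Lambda$, and that all of $\Lambda$ is seen from $x$ within angle $\eta$ of these endpoints. Then there is a $B_0$-cut $\ell$ with $\ell\cap X$ in the $B_0$-ball about $x$.
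\end{itemize}
Set $R_1=R_0+2B_0$. A point $x\in\partial X$ satisfying the hypothesis of $(*)$ is slim provided that $d(x,hx)>R_1$ for all $h\in H\setminus\{1\}$. So if $H$ is cyclic, either every point is slim or the core has length at most $R_1$.

Suppose that $H$ is not cyclic. Let $x$ lie on a line $\beta$ of $\partial X$, within distance $\tau$ of another line $\beta'$ of $\partial X$. Then $\Lambda$ lies in the two ideal arcs between $\beta$ and $\beta'$. As seen from $x$, these arcs shrink to the endpoints of $\beta$ as $\tau\to0$. Every other line of $\partial X$ has both endpoints in one of them. We can therefore fix $\tau\le1$, depending only on $\eta$ and $R_1$, so that $(*)$ applies and no third line of $\partial X$ comes within $R_1+1$ of $x$. If now $d(x,hx)\le R_1$, then $h$ preserves $\{\beta,\beta'\}$. So $h^2$ preserves two different lines, and $h=1$. Thus $x$ is slim.

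It follows that the inward normal segments of length $\tau/2$ at the points that are not slim are disjoint and lie in $X$. The total length of these points in $\partial X/H$ is then at most $2/\tau$ times the area of the core, which is less than $2\pi r$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:separate}}\label{sec:main}

Fix a point $o\in\HH$, and let $x(H)$ be its nearest point in $X(H)$. Choose $\lambda,\delta\ge1$ so that the following hold for every generator $\sigma$ of $\Aut(\Pi)$ and every closed set $Z\subset\partial\HH$ with at least two points.
\begin{itemize}
\item The map $\hat\sigma$ is $\lambda$-bi-Lipschitz, and $d(o,\hat\sigma o)\le\delta$.
\item It takes the hull of $Z$ to within Hausdorff distance $\delta$ of the hull of $\sigma Z$.
\item It commutes with the nearest-point projections to these hulls up to an error of $\delta$.
\end{itemize}
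The last two statements follow from the stability of quasi-geodesics (compare \cite{Mitra}). For the third, recall that the projection of $y$ to a convex set is determined, up to bounded error, as a point near the set that is near every geodesic from $y$ to the set.

Let $B_0$ be the constant from Lemma \ref{lem:slim}, and set $B=\lambda B_0+4\delta$. Take $R$ and $N$ from Lemma \ref{lem:sectors}, and set $R_0=\lambda(R+2B)$. All models below use this $N$.

A \emph{front} for $H$ is a dissection $\F$ together with a region $U$, so that each line of $\F$ is adjacent to a translate of $U$ on exactly one side. Distinct translates of $U$ are then disjoint. We write $HU$ for their union. The next two lemmas say that a generator damages a front only by a bounded amount, and that the damage can be repaired by advancing the front.

\begin{lem}\label{lem:move}
Let $(\F,U)$ be a front for $H$ so that $\F$ is a $(B_0,R_0)$-system and $x(H)\in U$. Let $\sigma$ be a generator. Then $(\sigma\F,\sigma U)$ is a front for $\sigma(H)$, the family $\sigma\F$ is a $(B,R)$-system, and $x(\sigma(H))$ is at distance less than $R_0$ from $\sigma U\cap X(\sigma(H))$.
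\end{lem}

\begin{proof}
Being a front depends only on the circular order of endpoints. Write $X'=X(\sigma(H))$ and $x'=x(\sigma(H))$, and let $\ell\in\F$. The axis $\sigma\ell$ separates $\sigma\Lambda$, and its translation length is at most $\lambda B_0$. The projection of $X'$ to $\sigma\ell$ lies within $2\delta$ of the $\hat\sigma$-image of the projection of $X$ to $\ell$. So $\sigma\ell$ is a $B$-cut, and $\sigma\ell\cap X'$ lies within $B$ of $\hat\sigma(\ell\cap X)$. These sets are thus at least $R_0/\lambda-2B=R$ apart.

We have $d(x',\hat\sigma x(H))\le2\delta$. Suppose that $x'\notin\sigma U$, so that $x'$ lies beyond some boundary line $\sigma\ell$ of $\sigma U$. The point $\hat\sigma x(H)$ is within $\delta$ of the half-plane on the inner side of $\sigma\ell$. Hence $x'$ is within $3\delta$ of $\sigma\ell$, and so within $3\delta+B<R_0$ of $\sigma\ell\cap X'$.
\end{proof}

\begin{lem}\label{lem:advance}
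Let $(\F,U)$ be a front for $H$ so that $\F$ is a $(B,R)$-system. Alternatively, let $\F$ be empty and let $U$ be a single point of $X$. Then there is a front $(\F',U')$ so that:
\begin{enumerate}
\item $\F'$ is a $(B_0,R_0)$-system whose lines miss $HU$.
\item $U'$ contains $U$, and it contains each point of $X$ at distance less than $R_0$ from $U\cap X$.
\item The orbits of regions of $\F\cup\F'$ that lie in $HU'$ but not in $HU$ have models of total degree $O(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\M$ be maximal among the $(B_0,R_0)$-systems whose lines satisfy
\[
d(\ell\cap X,\,HU\cap X)\ge R_0~.
\]
Then $\F\cup\M$ is a $(B,R)$-system, and so it is a dissection. Each line of $\M$ has a point outside $HU$ and does not meet the frontier of $HU$, so it misses $HU$. Let $O$ be the region of $\M$ that contains $U$. Let $U'$ be the component of $HO$ that contains $O$, and let $\F'\subset\M$ consist of the lines that have $HO$ on exactly one side. This is a front, and it satisfies (1). A segment in $X$ of length less than $R_0$ that starts in $U$ meets no line of $\M$, which gives (2).

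For (3) we use Lemma \ref{lem:model}. By Lemma \ref{lem:count}, the lines of $\F$ and of $\partial O$ fall into at most $4r$ orbits. So the numbers $b(P)$ for the regions in question have sum $O(r)$. By the same lemma their ranks have sum at most $r$. It remains to bound the sum of their perimeters, and by Lemma \ref{lem:slim} we need only consider slim points.

Let $x\in\partial X\cap(HO\setminus HU)$ be slim. The orbit of its cut cannot be used to enlarge $\M$. Hence some segment in $X$ of length at most $R_0+B_0$ joins $x$ to $HU$ or to a line of $\M$. Stop this segment when it first reaches either. It then ends on $\ell\cap X$ for a line $\ell$ in one of the $4r$ orbits above, or at a translate of $U$ if $U$ is a point. Modulo $H$, all such $x$ therefore lie in $4r+1$ balls of radius $R_0+B_0+B$. Since $X$ is convex, the length of $\partial X$ inside a ball is at most the circumference of the ball. The total is $O(r)$.
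\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ has finite index, then $\deg(H)\le[\Pi:H]\le r$ by Euler characteristic. So suppose that $H$ has infinite index, and let $n=\sum\|h_i\|$. Choose generators $\sigma_1,\dots,\sigma_m$ with $m\le2n$ so that every $\ad_{h_i}$ occurs among the products $f_s=\sigma_1\cdots\sigma_s$, where $f_0$ is the identity. Set $H_s=f_s^{-1}(H)$, so that $H_s=\sigma_s^{-1}(H_{s-1})$.

We construct fronts $(\F_s,U_s)$ for $H_s$ so that $\F_s$ is a $(B_0,R_0)$-system and $x(H_s)\in U_s$. For $s=0$, apply Lemma \ref{lem:advance} to the point $x(H)$. For $s\ge1$, apply Lemma \ref{lem:move} with $\sigma=\sigma_s^{-1}$, and then apply Lemma \ref{lem:advance}.

Now return to the original marking by setting $V_s=f_sU_s$. Each $(f_s\F_s,V_s)$ is a front for $H$. We have $V_{s-1}\subset V_s$, and $HV_{s-1}$ lies in the interior of $HV_s$.

We claim that $V_m=\HH$. When $f_s=\ad_{h_i}$, we have $H_s=H$ and $V_s=h_iU_s$, so $V_s$ contains $h_ix(H)$. Since $V_0$ contains $x(H)$, the region $V_m$ meets $h_iV_m$, and so $h_iV_m=V_m$. Thus $V_m$ is a closed convex $H$-invariant set, and it contains $X$. A boundary line of $V_m$ would have points of $\Lambda$ strictly on both sides, so there is none. This proves the claim.

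It follows that $\LL=\bigcup_sf_s\F_s$ is a dissection for $H$. Each of its regions is the image under some $f_s$ of a region treated by Lemma \ref{lem:advance}(3) at step $s$. By Lemma \ref{lem:invariance}, the orbits of regions of $\LL$ have models of total degree $O(r(m+1))=O(rn)$. Lemma \ref{lem:splice} completes the proof.
\end{proof}

To deduce separability, we use the fact that geometric subgroups are closed under square roots: if $H$ is geometric in $\HH/G$, and $z\in G$ satisfies $z^2\in H$, then $z\in H$. Otherwise the embedded graph lifts to disjoint trees $T$ and $zT$. The element $z$ would then exchange the axes of $z^2$ in these trees, whereas it preserves their endpoints and the orientation of $\HH$.

\begin{proof}[Proof of Theorem \ref{thm:separate}]
If $H$ has finite index, use $H$ itself. If $H$ is trivial, apply Theorem \ref{thm:main} to $\langle g^2\rangle$. In the remaining case we may discard trivial generators, so that $r\le n$. We will find $z\in\Pi$ with $\|z\|=O(r)$ so that
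\begin{equation}\label{eq:product}
H'=\langle H,z^2,gzg^{-1}\rangle=H*\langle z^2\rangle*\langle gzg^{-1}\rangle~.
\end{equation}
This suffices. By Theorem \ref{thm:main}, $H'$ is geometric in $\HH/G$ for a subgroup $G$ of index $O(rn)$. If $g\in G$, then $z\in G$, and so $z\in H'$. This is impossible, since the centralizer of $z^2$ in $H'$ is $\langle z^2\rangle$.

In what follows, half-planes include their closed ideal arcs. Let $E$ be a half-plane and $x$ a point outside it. To \emph{shrink $E$ at cost $t$} is to replace it with a half-plane $E'\subset E$ so that $d(x,E')\le d(x,E)+t$.

(i) \emph{For any $u\in\Pi\setminus\{1\}$, we can shrink $E$ at cost $O(1)$ so that $uE\cap E=\emptyset$.} Let $y$ be the point of $E$ nearest to $x$. Take three half-planes in $E$ of small visual size, in three fixed directions from $y$. If each meets its $u$-translate, then $u$ nearly fixes three separated ideal points, and so $d(y,uy)$ is small. For a uniform choice of size this contradicts $d(y,uy)\ge\sys(S)$.

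(ii) \emph{We can shrink $E$ at cost $O(r)$ so that its $H$-translates are disjoint from each other and from $X$.} Along a shortest path from a point of the core to its boundary, one can place disjoint embedded discs of a fixed radius at regular intervals. By area, every point of $\HH$ is thus within $O(r)$ of a component of $\HH\setminus X$. So there is a point $y'$ within $O(r)$ of $y$ that lies in such a component $\Omega$ and at depth at least one in $E$. Seen from $y'$, the half-plane $\Omega$ occupies at least half of the circle, and $E$ occupies a definite amount more than half. Hence $E\cap\Omega$ contains a half-plane at bounded distance from $y'$. Now apply (i) with $u$ a generator of the stabilizer of $\Omega$ in $H$. An ideal arc of $\Omega$ that misses its $u$-translate misses its translates by all nonzero powers of $u$, and the other translates of $\Omega$ are disjoint from $\Omega$.

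Start with a half-plane $E$ at distance one from $o$. Apply (ii) to $E$ with $x=o$, and then to $gE$ with $x=go$. The half-planes $hgE$ with $h\in H$ are now disjoint, so at most two of them contain an ideal endpoint of $E$. At most one lies inside $E$, because the translates of $E$ are disjoint. So at most three elements $u\in Hg$ satisfy $uE\cap E\ne\emptyset$, and none of them is trivial. After at most three applications of (i), all of the half-planes $hE$ and $hgE$ are disjoint from each other and from $X$, and $d(o,E)=O(r)$.

Fix $z_0\in\Pi$ and a half-plane $E_0$ that contains two disjoint half-planes paired by $z_0$. Every half-plane contains a translate of $E_0$, and by cocompactness there is $v\in\Pi$ with $vE_0\subset E$ and $d(o,vo)=O(r)$. Let $z=vz_0v^{-1}$. Then $\|z\|=O(r)$, and every nontrivial power of $z$ takes the complement of $E$ into $E$. Ping-pong on the half-planes $hE$ and $hgE$ gives \eqref{eq:product}.
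\end{proof}

\subsection{Questions and further remarks}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:separate} hold for every orientable surface $\Sigma$ of finite type and negative Euler characteristic, with $\|\cdot\|$ measured in the mapping class group of $\Sigma$ with a marked point. Replace punctures by boundary components, and let $S$ be the double. Doubling homeomorphisms gives a homomorphism of mapping class groups that takes the push around $h$ to the push around $h$. So the theorems provide a cover of $S$ of the required degree. In a metric with $\partial\Sigma$ geodesic, the core of $H$ lies over $\Sigma$, and we restrict to the component of the preimage of $\Sigma$ that contains it.
\end{rem}

\begin{rem}
Corollaries \ref{cor:kleinian} and \ref{cor:pair} show that the linear dependence on $\|\cdot\|$ is optimal. Theorem \ref{thm:main} is nevertheless not a formula for the degree. Infinitely many mapping class group orbits of curves lift simply to a double cover, and only finitely many of them have a representative with $\|\gamma\|$ below a given bound.
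\end{rem}

The factor $r$ arises because the entire front is advanced at every step.

\begin{ques}
Is $\deg(H)=O\big(\sum_i\|h_i\|\big)$, independently of the number of generators?
\end{ques}

For Fuchsian $M$, the slope of $f_M$ is comparable to the reciprocal of the systole \cite{Gaster,AGPS}. Our constant comes from a compactness argument.

\begin{ques}
Can the constant $C_2$ in Theorem \ref{thm:kleinian} be taken to be $O(1/\epsilon)$?
\end{ques}

\end{document}
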